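\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\hole}{\widetilde{\mathcal W}_N}
\newcommand{\wL}{\widetilde L_0}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Un}{\mathsf{Un}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cp}{cap}

\title{A short proof of the upper bounds for macroscopic holes\\
in strongly dependent percolation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sznitman bounded from above the probability that the thickened cluster of the boundary of a large box of $\Z^d$, $d\ge3$, leaves a hole of macroscopic volume in the box, with a strictly better bound for holes that are not nearly spherical. His result covers the vacant set of random interlacements and the excursion sets of the Gaussian free field in their strongly percolative regimes, and the vacant set of the simple random walk. We give a short proof that starts from the definition of these regimes. It uses a single grid of boxes, and needs neither solidification of porous interfaces nor soft local times. It also makes the thickening explicit: any power $N^\theta$ with $1-\frac2d<\theta<1$ will do.
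\end{abstract}

\section{Introduction}

This article deals with three percolation models with long range dependence on $\Z^d$, $d\ge3$: the vacant set of random interlacements, the vacant set of the simple random walk, and the excursion sets of the Gaussian free field. In the strongly percolative regime, the cluster of the boundary of a large box typically comes close to every point of the box. Sznitman \cite{Sz19} bounded the probability that it stays away from a set of macroscopic volume, in terms of the capacity of a ball with that volume. His proof goes through the two-scale coarse graining and the solidification estimates of Nitzschner and Sznitman \cite{NS}. It also needs the decoupling and exponential bounds of \cite{Sz15}, \cite{Sz17}, which for interlacements rest on soft local times \cite{PT}. This scheme has remained the standard route to such bounds in the absence of convexity, see \cite{Ni}, \cite{CN} and the recent \cite{CMN}. Here we give a short proof that relies on none of these results.

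To state the bounds, write $B(x,r)$ for the closed $|\cdot|_\infty$-ball of $\Z^d$, and $S_N=\{x\in\Z^d;\,|x|_\infty=N\}$. We fix $\theta$ and a sequence of integers $\wL=\wL(N)$ with
\begin{equation}\label{thick}
1-\tfrac2d<\theta<1,\qquad N^\theta\le\wL(N)=o(N).
\end{equation}
Given $V\subseteq\Z^d$, let $\cC_N$ be the connected component of $S_N$ in $V\cup S_N$. The \emph{hole} and its rescaled filling in $\R^d$ are
\begin{equation}\label{hole}
\hole=\{x\in B(0,N);\ B(x,\wL)\cap\cC_N=\emptyset\},\qquad F_N=\tfrac1N\big(\hole+[-1,1]^d\big).
\end{equation}
They depend only on $V\cap B(0,N)$, and shrink when $V$ grows. We take $V$ random, and attach a constant $\Gamma$ to it, in one of three ways:
\begin{equation}\label{models}
\begin{array}{ll}
V=\cV^u,\ \text{the vacant set of interlacements at level }u\in(0,\overline u), & \Gamma=(\sqrt{\overline u}-\sqrt u)^2,\\[.5ex]
V=\cV,\ \text{the vacant set of the simple random walk from }0, & \Gamma=\overline u,\\[.5ex]
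V=E^{\ge\alpha}=\{\varphi\ge\alpha\},\ \text{with $\varphi$ the free field and }\alpha<\overline h, & \Gamma=\frac12(\overline h-\alpha)^2.
\end{array}
\end{equation}
Here $\overline u$ and $\overline h$ are the thresholds of the strongly percolative regimes, recalled in \eqref{strong}. Let $\cp(\cdot)$ be the Brownian capacity, $B_\nu$ the closed Euclidean ball of volume $\nu$ centered at $0$, and $\delta(F,B_\nu)=\min_{y\in\R^d}|F\,\Delta\,(B_\nu+y)|$. We show in Theorems \ref{thmRI}, \ref{thmRW} and \ref{thmGFF} that in all three cases, for every $t>0$,
\begin{equation}\label{capbd}
\limsup_N\,N^{2-d}\log\PP[\cp(F_N)\ge t]\le-\tfrac1d\,\Gamma\,t,
\end{equation}
and as a consequence, for all $\nu,\mu>0$,
\begin{align}
\limsup_N\,N^{2-d}\log\PP\big[|\hole|\ge\nu N^d\big]&\le-\tfrac1d\,\Gamma\cp(B_\nu),\label{vol}\\
\limsup_N\,N^{2-d}\log\PP\big[|\hole|\ge\nu N^d,\ \delta(F_N,B_\nu)\ge\mu\big]&\le-\tfrac1d\,\Gamma\big(\cp(B_\nu)+c_1(\nu,\mu)\big),\label{shape}
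\end{align}
where $c_1(\nu,\mu)>0$ depends only on $d,\nu,\mu$. The bounds \eqref{vol} and \eqref{shape}, for some non-explicit sequence $\wL=o(N)$, are the main Theorem 3.1 of \cite{Sz19} and its counterparts, Theorems 4.1 and 5.1 there.

The article \cite{Sz19} also records lower bounds when $B_\nu\subset(-1,1)^d$, in which the thresholds $u_{**}$, $h_{**}$ of the strongly non-percolative regimes replace $\overline u$, $\overline h$. We do not reprove them. They involve no coarse graining, and follow by disconnecting a ball slightly larger than $NB_\nu$ from $S_N$ as in \cite{LS}, \cite{Li17}, \cite{Sz15} (see \cite{Li26} for a short argument in the case of the walk). They are now known to match \eqref{vol}, since $\overline u=u_{**}$ by \cite{DGRST} and $\overline h=h_{**}$ by \cite{DGRS}.

We now outline the proof, in the language of interlacements. We cut space into boxes whose side is a small power of $N$. The hole is then surrounded by boxes that are either \emph{high} (their mean occupation time is nearly $\overline u$ or more) or \emph{bad} (the local picture is atypical). There are three ingredients.

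First, we select a sparse family of high boxes by minimizing an energy over all subfamilies (Lemma \ref{select}). By minimality, the potential of this family is essentially at most $1$ everywhere, and essentially $1$ on all the other high boxes. The first property gives the sharp exponential cost of the family.

Second, we set this potential equal to $1$ inside the surrounding surface. This creates jumps only at bad or selected boxes. Their total area is hardly more than $N^{d-2}$, far below surface order, so one local average erases the jumps at negligible cost in energy (Lemma \ref{smooth}). The result is a test function for the capacity of the hole. This step replaces solidification.

Third, the gap between $N^{d-2}$ and surface order means that we only need to decouple bad boxes whose mutual distance is a large power of their size. At such distances a direct comparison of densities suffices (Lemmas \ref{decRI} and \ref{decGFF}).

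Several ideas come from earlier work. The distinction between high and bad boxes, the chaining of the remaining boxes, and the exponential Chebyshev bounds for averages against a measure of bounded potential are from \cite{Sz15}, \cite{Sz17}. The exploration from outside is from \cite{NS}. The use of \cite{FMP} for the shape, and the passage from interlacements to the walk, follow \cite{Sz19}. Lemma \ref{select} is a discrete form of the Gauss--Frostman variational problem. A different extraction of sparse families, which loses a constant factor in capacity, is in \cite{AS}. Lemma \ref{smooth} is an elementary case of the principle that a function with a small jump set behaves like a Sobolev function, see \cite{DCL}. Conditioning on the endpoints of excursions, as in Lemma \ref{decRI}, is a classical device, see for instance \cite{DPRZ}.

Section 2 lists the facts that we quote, namely textbook potential theory and the isocapacitary inequality of \cite{FMP}. It then reduces \eqref{capbd}--\eqref{shape} to two probabilistic estimates. We check these for random interlacements in Section 3, pass to the simple random walk in Section 4, and treat the Gaussian free field in Section 5.

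Throughout, $c,c'$ are positive constants that may vary from line to line. They depend only on $d$, as do the constants in $O(\cdot)$, unless other parameters are displayed. We always take $N$ large, and $o(1)$ denotes a deterministic sequence tending to $0$ as $N\to\infty$.

\section{Some useful facts and the coarse graining}

This section contains the part of the argument that is common to all models. Its outcome is Proposition \ref{main}.

Let $P_x$ be the law of the discrete time simple random walk $(X_i)_{i\ge0}$ started at $x$, and $g$ its Green function. We write $\widetilde H_A=\inf\{i\ge1;X_i\in A\}$, $T_A=\inf\{i\ge0;X_i\notin A\}$, $G\rho=\sum_yg(\cdot,y)\rho(y)$ and $\langle f,f'\rangle=\sum_xf(x)f'(x)$. We denote by $\nabla f$ the family of increments of $f$ along the edges of $\Z^d$, each edge counted once. By Theorem 4.3.1 of \cite{LL},
\begin{equation}\label{green}
g(x,y)=c_0|x-y|^{2-d}+O(|x-y|^{-d}),\quad\text{for }x\ne y.
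\end{equation}
For finitely supported $\rho\ge0$, the potential $G\rho$ is maximal on the support of $\rho$, and
\begin{equation}\label{energy}
\|\nabla G\rho\|_2^2=2d\,\langle\rho,G\rho\rangle.
\end{equation}
In $\R^d$, the Dirichlet principle gives $\cp(F)\le\frac12\int|\nabla\phi|^2$ whenever $\phi$ is Lipschitz, equals $1$ on the compact set $F$ and tends to $0$ at infinity. Finally, Theorem 1.2 of \cite{FMP} states that a bounded open set $O$ of volume $v>0$ satisfies
\begin{equation}\label{fmp}
\cp(O)\ge\cp(B_v)\,\big(1+c\,(\delta(O,B_v)/v)^4\big).
\end{equation}

\begin{lem}\label{reduce}
The bound \eqref{capbd} implies \eqref{vol} and \eqref{shape}.
\end{lem}

\begin{proof}
If $|\hole|\ge\nu N^d$, then $v=|F_N|\ge\nu$, and \eqref{fmp} for the interior of $F_N$ gives $\cp(F_N)\ge\cp(B_\nu)$. Suppose also that $\delta(F_N,B_\nu)\ge\mu$. If $v\ge\nu+\frac\mu2$, then $\cp(F_N)\ge\cp(B_{\nu+\mu/2})$. Otherwise $\delta(F_N,B_v)\ge\mu-(v-\nu)\ge\frac\mu2$, so that $\cp(F_N)\ge\cp(B_\nu)(1+c\,(\frac{\mu}{2\nu+\mu})^4)$.
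\end{proof}

We now introduce the boxes. Set $L=[N^\kappa]$ and $R=L^{d+2}$, where, as \eqref{thick} permits, $\kappa>0$ is fixed so small that
\begin{equation}\label{scales}
R^2N^{1-2/d}=o(N^\theta).
\end{equation}
For $z$ in the lattice $L\Z^d$, whose points are neighbors when at Euclidean distance $L$, consider the subsets of $\Z^d$
\[
Q_z=z+[0,L)^d\ \subseteq\ D_z=z+[-3L,4L)^d\ \subseteq\ U_z=B(z,R).
\]
Let $\Lambda=\{z\in L\Z^d;\,Q_z\subseteq B(0,2N)\}$, so that $|\Lambda|\le N^d$. Let $m_z$ be the uniform probability on $D_z$, and
\[
\rho_Z=q\sum_{z\in Z}m_z\quad\text{for }Z\subseteq\Lambda,\qquad\text{where }q=(\log N)^2.
\]

\begin{lem}[selection]\label{select}
There is a sequence $\ve_N\to0$ such that every $\cH\subseteq\Lambda$ has a subset $Z$ with
\begin{equation}\label{sel}
G\rho_Z\le1+\ve_N\ \text{ on }\Z^d,\qquad G\rho_Z\ge1-\ve_N\ \text{ on $Q_z$, for all }z\in\cH\setminus Z.
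\end{equation}
Moreover $|Z|\le cN^{d-2}/q$.
\end{lem}

\begin{proof}
Choose $Z\subseteq\cH$ minimizing $\langle\rho_Z,G\rho_Z\rangle-2\|\rho_Z\|_1$, and write $h=G\rho_Z$. Adding a point $z$ to $Z$, or removing it, changes this quantity by
\[
\pm2q\,(\langle m_z,h\rangle-1)+q^2\langle m_z,Gm_z\rangle.
\]
Since $q\langle m_z,Gm_z\rangle\le cqL^{2-d}=o(1)$, the average of $h$ over $D_z$ is at most $1+o(1)$ for $z\in Z$, and at least $1-o(1)$ for $z\in\cH\setminus Z$.

Now let $x,x'\in D_z$. As $\rho_Z\le qL^{-d}$, the sites $y\in B(x,L\log N)$ contribute at most $cqL^{-d}(L\log N)^2=o(1)$ to $h(x)$. For all other $y$, \eqref{green} gives $g(x,y)\le(1+o(1))\,g(x',y)$. Hence $h(x)\le(1+o(1))\,h(x')+o(1)$, and the bounds on the averages also hold pointwise on $D_z$. Since $h$ is maximal on the support of $\rho_Z$, we obtain \eqref{sel}. The last claim follows from $2\ge h(0)\ge cN^{2-d}q\,|Z|$.
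\end{proof}

\begin{lem}[averaging out the jumps]\label{smooth}
Let $f:\Z^d\to[0,1]$ tend to $0$ at infinity, and let $W\subseteq\Z^d$ be finite. Let $J$ be the set of edges $\{x,y\}$ with $x\in W$, $y\notin W$ and $f(x)<1$. If $r\ge1$ is an integer and $B(x,r+1)\subseteq W$ for all $x$ in a set $A\subseteq\Z^d$, then
\begin{equation}\label{sm}
\big(2\cp(A+[-1,1]^d)\big)^{1/2}\le\|\nabla f\|_2+|J|\,r^{-d/2}.
\end{equation}
\end{lem}

\begin{proof}
The function $f_1=\max(f,1_W)$ satisfies $|\nabla f_1|\le|\nabla f|+1_J$ on every edge. Let $f_2(x)$ be the average of $f_1$ over $B(x,r)$. Averaging over translations does not increase $\ell^2$-norms, and it turns the indicator of one edge into a function of norm $(2r+1)^{-d/2}$. So $\|\nabla f_2\|_2$ is at most the right-hand side of \eqref{sm}.

Extend $f_2$ to a function $\phi$ on $\R^d$ that is multilinear on each unit cube. As $f_2=1$ on $B(x,1)$ for $x\in A$, we have $\phi=1$ on $A+[-1,1]^d$. On a unit cube, $\partial_i\phi$ is a convex combination of the increments of $f_2$ along the $2^{d-1}$ edges in direction $i$, and each weight has integral $2^{1-d}$. Each edge lies in $2^{d-1}$ cubes, so Jensen's inequality gives $\int|\nabla\phi|^2\le\|\nabla f_2\|_2^2$. The Dirichlet principle yields \eqref{sm}.
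\end{proof}

We turn to percolation. Call a subset of $\Z^d$ \emph{large} if it is connected and has $|\cdot|_\infty$-diameter at least $L/10$. For $V'\subseteq V''\subseteq\Z^d$, consider the properties
\[
\begin{array}{ll}
\Ex_z(V'): & V'\cap Q_z\text{ contains a large set;}\\[.5ex]
\Un_z(V',V''): & \text{for each neighbor $z'$ of $z$, every large subset of $V'\cap Q_z$ is connected}\\
&\text{in $V''\cap D_z$ to every large subset of $V'\cap Q_{z'}$.}
\end{array}
\]
Both involve only the sites of $D_z$. The first is increasing in $V'$. The second is decreasing in $V'$ and increasing in $V''$. By definition, see (2.3) of \cite{Sz17}, $\overline u$ is the supremum of the $s$ such that for all $0<b<a<s$,
\begin{equation}\label{strong}
\PP\big[\Ex_0(\cV^a)\text{ or }\Un_0(\cV^a,\cV^b)\text{ fails}\big]\ \text{ decays faster than any power of $L$.}
\end{equation}
The level $\overline h$ is defined in the same way, with $E^{\ge a}$, $E^{\ge b}$ and real $b<a<s$, see (5.3) of \cite{Sz15}.

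\begin{prop}\label{main}
Let $V$ be a random subset of $\Z^d$ and $\gamma>0$. Suppose that for each large $N$ we are given random sets $V'_z\subseteq V''_z$, $z\in\Lambda$, such that the $V'_z$ are totally ordered by inclusion. Call $z\in\Lambda$ \emph{bad} if $\Ex_z(V'_z)$ or $\Un_z(V'_z,V''_z)$ fails, and set $\cH=\{z\in\Lambda;\,V''_z\not\subseteq V\}$. Assume that for large $N$:
\begin{itemize}
\item[\rm(A)] if $\rho$ is a positive multiple of $\rho_Z$, where $Z\subseteq\Lambda$, and $G\rho\le1$, then $\PP[Z\subseteq\cH]\le e^{-\gamma\|\rho\|_1}$;
\item[\rm(B)] if $z_1,\dots,z_k\in\Lambda$ have mutual $|\cdot|_\infty$-distances above $3R$, then they are all bad with probability at most $N^{-(d+1)k}$.
\end{itemize}
Then \eqref{capbd} holds with $\gamma$ in place of $\Gamma$.
\end{prop}

\begin{proof}
\emph{There are few bad points.} Let $k=N^{d-2}$. By (B), the event $\mathcal B_N$ that some $k$ bad points have mutual distances above $3R$ has probability at most $|\Lambda|^kN^{-(d+1)k}\le N^{-N^{d-2}}$. Outside $\mathcal B_N$, all bad points lie within distance $3R$ of a maximal separated family, which has fewer than $k$ elements. So there are at most $c(R/L)^dN^{d-2}$ of them.

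\smallskip
\emph{The hole is surrounded.} Call $z\in\Lambda$ \emph{open} if it is neither bad nor in $\cH$. For open $z$, pick a large set $C_z\subseteq V'_z\cap Q_z$, and note that $C_z\subseteq V$. Let $z,z'$ be open neighbors, labelled so that $V'_{z'}\subseteq V'_z$. Then $V'_z$ contains both $C_z$ and $C_{z'}$, so by $\Un_z(V'_z,V''_z)$ they are connected in $V''_z\subseteq V$.

Let $\cU$ be the set of open points joined by a path of open points to an open point that has a neighbor outside $\Lambda$, and let $W=\bigcup_{z\in\Lambda\setminus\cU}Q_z$. By construction,
\begin{equation}\label{bdry}
\text{if an edge leads from $Q_z\subseteq W$ to $\Z^d\setminus W$, then $z$ is bad or belongs to $\cH$.}
\end{equation}
If $z\in\cU$ and $Q_z\subseteq B(0,N)$, then $C_z$ is connected in $V$ to the complement of $B(0,N)$, so $Q_z$ meets $\cC_N$. Now set $r=[N^\theta/2]$ and let $x\in\hole$. A box $Q_z$ that meets $B(x,r+1)$ is contained in $B(x,\wL)\subseteq B(0,N)\setminus\cC_N$, so that $z\in\Lambda\setminus\cU$. Therefore
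\begin{equation}\label{inside}
B(x,r+1)\subseteq W\quad\text{for all }x\in\hole.
\end{equation}

\emph{The selected family has large mass.} Suppose that $\cp(F_N)\ge t$ and that $\mathcal B_N$ does not occur. Take $Z\subseteq\cH$ from Lemma \ref{select}. By \eqref{inside}, we can apply Lemma \ref{smooth} with $A=\hole$ and $f=\min(1,G\rho_Z/(1-\ve_N))$. By \eqref{sel} and \eqref{bdry}, every edge of $J$ leaves a box $Q_z$ with $z$ bad or in $Z$. Hence $|J|\le cR^dN^{d-2}$, and by \eqref{scales},
\[
|J|\,r^{-d/2}\le cN^{(d-2)/2}\big(R^2N^{1-2/d-\theta}\big)^{d/2}=o(N^{(d-2)/2}).
\]
By \eqref{energy} and \eqref{sel}, $\|\nabla f\|_2^2\le2d\,(1+o(1))\|\rho_Z\|_1$. Since $\cp(NF_N)\ge tN^{d-2}$, \eqref{sm} gives
\begin{equation}\label{mass}
\|\rho_Z\|_1\ge\big(\tfrac td-o(1)\big)N^{d-2}.
\end{equation}

\emph{Union bound.} As $q=(\log N)^2$, there are $\exp\{o(N^{d-2})\}$ sets $Z\subseteq\Lambda$ with $|Z|\le cN^{d-2}/q$. To each of them that satisfies \eqref{mass} and $G\rho_Z\le1+\ve_N$, we apply (A) with $\rho=\rho_Z/(1+\ve_N)$. We obtain
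\[
\PP[\cp(F_N)\ge t]\le N^{-N^{d-2}}+\exp\big\{-\big(\tfrac{\gamma t}d-o(1)\big)N^{d-2}\big\}.\qedhere
\]
\end{proof}

\section{Random interlacements}

We now verify (A) and (B) for random interlacements. The sets $V'_z$, $V''_z$ will be the vacant sets at the moments when $D_z$ has received prescribed numbers of visits.

\begin{thm}[upper bound]\label{thmRI}
Assume \eqref{thick} and $0<u<\overline u$. Then \eqref{capbd}, \eqref{vol} and \eqref{shape} hold for $V=\cV^u$ and $\Gamma=(\sqrt{\overline u}-\sqrt u)^2$.
\end{thm}

\begin{proof}
Everything takes place in $K=B(0,3N)$, and we identify $\cV^s$ with $\cV^s\cap K$. The equilibrium measure $e_K(x)=P_x[\widetilde H_K=\infty]1_K(x)$ is carried by the inner boundary of $K$, and $Ge_K=1$ on $K$. We use the usual description of the model in a finite set, see \cite{Sz10}. Take independent simple random walks $X^1,X^2,\dots$ with starting law $e_K/\|e_K\|_1$, and an independent Poisson process $(M_s)_{s\ge0}$ of rate $\|e_K\|_1$. Let $\ell^s(x)$ be the total number of visits to $x$ by the first $M_s$ walks. Then $\cV^s=\{x\in K;\,\ell^s(x)=0\}$.

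\begin{lem}[occupation times]\label{occ}
Let $\rho\ge0$ be supported in $K$, with $G\rho\le1$, and let $a,s>0$. Then
\begin{align}
\PP\big[\langle\rho,\ell^s\rangle\ge a\|\rho\|_1\big]&\le\exp\{-(\sqrt a-\sqrt s)^2\|\rho\|_1\},&&\text{if }a>s,\label{up}\\
\PP\big[\langle\rho,\ell^s\rangle\le a\|\rho\|_1\big]&\le\exp\{-c(a,s)\|\rho\|_1\},&&\text{if }a<s.\label{down}
\end{align}
\end{lem}

\begin{proof}
This is Khas'minskii's argument. Let $\xi=\sum_{i\ge0}\rho(X_i)$. By the Markov property, for $j\ge1$,
\[
E_x[\xi^j]\le j!\sum_{i_1\le\dots\le i_j}E_x[\rho(X_{i_1})\cdots\rho(X_{i_j})]\le j!\,G\rho(x),
\]
with equality when $j=1$. Since $\langle e_K,G\rho\rangle=\|\rho\|_1$, we get for $|\lambda|<1$
\[
\log\mathbb E\big[e^{\lambda\langle\rho,\ell^s\rangle}\big]=s\sum_xe_K(x)E_x[e^{\lambda\xi}-1]\le s\|\rho\|_1\Big(\lambda+\frac{\lambda^2}{1-|\lambda|}\Big).
\]
Chebyshev's inequality gives \eqref{up} with $\lambda=1-\sqrt{s/a}$, and \eqref{down} with $\lambda<0$ close to $0$.
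\end{proof}

List the visits to $K$ in order: first those of $X^1$, then those of $X^2$, and so on. For $z\in\Lambda$ and $a>0$, cut this list just after the $\lceil a|D_z|\rceil$-th visit to $D_z$, and let $V^a_z$ be the set of sites of $K$ that have not appeared so far. All these sets come from initial segments of one list, so they are totally ordered by inclusion. Moreover,
\begin{equation}\label{clock}
\cV^s\subseteq V^a_z\ \text{ if }\langle m_z,\ell^s\rangle\ge a,\qquad V^a_z\subseteq\cV^s\ \text{ if }\langle m_z,\ell^s\rangle<a.
\end{equation}
Fix $u<b<a<\overline u$, and take $V'_z=V^a_z$ and $V''_z=V^b_z$ in Proposition \ref{main}. By \eqref{clock}, $z\in\cH$ implies $\langle m_z,\ell^u\rangle\ge b$. So \eqref{up} gives (A) with $\gamma=(\sqrt b-\sqrt u)^2$.

We turn to (B), and begin with a single point. Fix $\eta>0$ with $b+\eta<a-\eta$ and $a+\eta<\overline u$. For small $c$, Lemma \ref{occ} applies to $\rho=cL^{d-2}m_z$. With \eqref{clock}, it shows that outside an event of probability at most $3\exp\{-c(a,b,\eta)L^{d-2}\}$,
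\begin{equation}\label{sandwich}
\cV^{a+\eta}\subseteq V^a_z\subseteq\cV^{a-\eta}\quad\text{and}\quad\cV^{b+\eta}\subseteq V^b_z.
\end{equation}
If in addition $\Ex_z(\cV^{a+\eta})$ and $\Un_z(\cV^{a-\eta},\cV^{b+\eta})$ hold, then by monotonicity $z$ is not bad. Hence, by \eqref{strong} and translation invariance,
\begin{equation}\label{pN}
p_N=\max_{z\in\Lambda}\PP[z\text{ is bad}]\ \text{ decays faster than any power of $N$.}
\end{equation}

\begin{lem}[decoupling]\label{decRI}
For $z_1,\dots,z_k$ as in {\rm(B)}, $\PP[z_1,\dots,z_k\text{ are bad}]\le(c(a)\,p_N)^k$.
\end{lem}

\begin{proof}
Write $z=z_1$, $D=D_z$, $U=U_z$. For $y,y'\in D$ and $x$ in the outer boundary of $U$, set
\begin{gather*}
e(y)=P_y[T_U<\widetilde H_D],\qquad\sigma(y,x)=P_y[T_U<\widetilde H_D,\,X_{T_U}=x],\\
\tau(y,y')=P_y[\widetilde H_D<T_U,\,X_{\widetilde H_D}=y'],\qquad\phi_x(\cdot)=P_{\cdot}[X_{T_U}=x].
\end{gather*}
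We first check the standard estimate (compare Lemma 1.3 of \cite{Sz17})
\begin{equation}\label{rank}
\sigma(y,x)=e(y)\,\phi_x(z)\,\big(1+O(L^{-d})\big).
\end{equation}
The function $\phi_x$ is positive and harmonic in $U$. By the difference estimate and the Harnack inequality (Theorems 6.3.8 and 6.3.9 of \cite{LL}), it equals $\phi_x(z)(1+O(L/R))$ on $D$. Hence
\[
\sigma(y,x)=\phi_x(y)-\sum_{y'\in D}\tau(y,y')\phi_x(y')=\phi_x(z)\big(e(y)+O(L/R)\big).
\]
If $y$ is not in the inner boundary of $D$, both sides of \eqref{rank} vanish. Otherwise $e(y)\ge c/L$. Indeed, by the gambler's ruin estimate the walk gets to distance $c'L$ from $D$ before returning with probability at least $c/L$, and for large $c'$ it then avoids $D$ forever with probability at least $\frac12$. Since $L^2/R=L^{-d}$, \eqref{rank} follows.

Call \emph{passage} a piece of one of the walks whose two endpoints lie outside $U$, and whose intermediate sites all lie in $U$ and include a site of $D$. The walks start outside $U$, so each visit to $D$ belongs to exactly one passage. The \emph{word} of a passage is the sequence $w=(w_1,\dots,w_j)$, $j\ge1$, of its visits to $D$. Replace the interior of every passage by a blank symbol, and let $\mathcal G$ be the $\sigma$-algebra generated by what remains of the walks.

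The weight $(2d)^{-\text{length}}$ of a path factorizes over its pieces. So, given $\mathcal G$, the passages are independent, and each is distributed proportionally to this weight among the passages with its endpoints $x,x'$. Reversing the piece from $x$ to $w_1$, we see that its word equals $w$ with probability proportional to
\[
\sigma(w_1,x)\,\tau(w_1,w_2)\cdots\tau(w_{j-1},w_j)\,\sigma(w_j,x').
\]
By \eqref{rank}, this probability is $(1+O(L^{-d}))\,\pi(w)$. Here $\pi$ is the law proportional to $e(w_1)\tau(w_1,w_2)\cdots\tau(w_{j-1},w_j)e(w_j)$, which does not depend on $x,x'$.

Let $n=\lceil a|D|\rceil\le c(a)L^d$. The conditional law of the first $n$ words given $\mathcal G$ thus lies between $c(a)^{-1}\pi^{\otimes n}$ and $c(a)\,\pi^{\otimes n}$. Taking expectations, so does their unconditional law. These words determine the first $n$ visits to $D$, and hence whether $z$ is bad. Therefore $\PP[z\text{ is bad}\,|\,\mathcal G]\le c(a)^2p_N$. For $i\ge2$, the set $D_{z_i}$ is disjoint from $U$, so $\{z_i\text{ is bad}\}\in\mathcal G$. The claim follows by induction on $k$.
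\end{proof}

Lemma \ref{decRI} and \eqref{pN} give (B). We apply Proposition \ref{main} and let $b\uparrow\overline u$ to obtain \eqref{capbd}. Lemma \ref{reduce} completes the proof of Theorem \ref{thmRI}.
\end{proof}

\section{The simple random walk}

As in \cite{Sz19}, the case of the walk follows from that of interlacements at a small level, through the coupling of Section 7 of \cite{Sz15}.

\begin{thm}[upper bound]\label{thmRW}
Assume \eqref{thick}. Then \eqref{capbd}, \eqref{vol} and \eqref{shape} hold under $P_0$ for $V=\Z^d\setminus\{X_i;\,i\ge0\}$ and $\Gamma=\overline u$.
\end{thm}

\begin{proof}
Let $0<u<\overline u$. Conditionally on $0\notin\cV^u$, take the first trajectory of the interlacement that visits $0$. From its first visit to $0$ on, it is a walk with law $P_0$, and the vacant set $\cV$ of this walk contains $\cV^u$. Since $F_N=F_N(V)$ is decreasing in $V$,
\[
P_0\big[\cp(F_N(\cV))\ge t\big]\le\PP\big[\cp(F_N(\cV^u))\ge t\big]\,\big/\,\PP[0\notin\cV^u].
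\]
The denominator is positive and does not depend on $N$. We apply Theorem \ref{thmRI} and let $u\downarrow0$ to get \eqref{capbd}, and conclude with Lemma \ref{reduce}.
\end{proof}

\section{The Gaussian free field}

Now $\PP$ is the law of the centered Gaussian field $\varphi$ on $\Z^d$ with covariance $g$. We measure levels near $z$ relative to the average of $\varphi$ over $D_z$.

\begin{thm}[upper bound]\label{thmGFF}
Assume \eqref{thick} and $\alpha<\overline h$. Then \eqref{capbd}, \eqref{vol} and \eqref{shape} hold for $V=E^{\ge\alpha}$ and $\Gamma=\frac12(\overline h-\alpha)^2$.
\end{thm}

\begin{proof}
The sets $V^a_z=\{x\in\Z^d;\,\varphi_x\ge a+\langle m_z,\varphi\rangle\}$ are excursion sets of $\varphi$, so they are totally ordered by inclusion. Fix $\alpha<b<a<\overline h$, and take $V'_z=V^a_z$ and $V''_z=V^b_z$ in Proposition \ref{main}.

If $z\in\cH$, then $\langle m_z,\varphi\rangle<\alpha-b$. For $\rho$ as in (A), the event $Z\subseteq\cH$ thus forces $\langle\rho,\varphi\rangle\le-(b-\alpha)\|\rho\|_1$. This Gaussian variable has variance $\langle\rho,G\rho\rangle\le\|\rho\|_1$, so (A) holds with $\gamma=\frac12(b-\alpha)^2$.

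Fix $\eta>0$ with $b+\eta<a-\eta$ and $a+\eta<\overline h$. The inclusions \eqref{sandwich}, with $E^{\ge s}$ in place of $\cV^s$, hold as soon as $|\langle m_z,\varphi\rangle|\le\eta$. Since $\langle m_z,\varphi\rangle$ has variance at most $cL^{2-d}$, we obtain \eqref{pN} as before.

\begin{lem}[decoupling]\label{decGFF}
For $z_1,\dots,z_k$ as in {\rm(B)}, $\PP[z_1,\dots,z_k\text{ are bad}]\le(2p_N)^{k/2}$.
\end{lem}

\begin{proof}
Whether $z_i$ is bad depends only on $\psi_i=(\varphi-\langle m_{z_i},\varphi\rangle)1_{D_{z_i}}$. The vector $(\psi_1,\dots,\psi_k)$ takes values in the space of $f=(f_1,\dots,f_k)$ where each $f_i$ is supported in $D_{z_i}$ and has sum zero. This space has dimension at most $k(7L)^d$. Let $\mathbb Q$ be the law of the vector, and $\mathbb Q_0$ the product of the laws of the $\psi_i$. Both are centered Gaussian, with respective covariance forms
\[
\Sigma(f)=\sum_{i,j}\langle f_i,Gf_j\rangle,\qquad\Sigma_0(f)=\sum_i\langle f_i,Gf_i\rangle\ge\tfrac12\sum_i\|f_i\|_2^2.
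\]
The inequality holds because the Fourier multiplier $(1-\frac1d\sum_l\cos\zeta_l)^{-1}$ of $G$ is at least $\frac12$.

Let $i\ne j$. As $f_i$ and $f_j$ have sum zero, we may replace $g(x,y)$ in $\langle f_i,Gf_j\rangle$ by
\[
g(x,y)-g(z_i,y)-g(x,z_j)+g(z_i,z_j),
\]
which is $O(L^2|z_i-z_j|^{-d})$ by \eqref{green} and Taylor's formula. Hence
\[
|\langle f_i,Gf_j\rangle|\le cL^{d+2}|z_i-z_j|^{-d}\|f_i\|_2\|f_j\|_2.
\]
Since $\sum_{j\ne i}|z_i-z_j|^{-d}\le cR^{-d}\log N$ and $L^{d+2}=R$, we find $|\Sigma-\Sigma_0|\le R^{-1}\Sigma_0$ for large $N$.

So in suitable linear coordinates $\mathbb Q_0$ is standard Gaussian, while under $\mathbb Q$ the coordinates are independent with variances $1+s_l$, where $|s_l|\le R^{-1}$. A one-dimensional Gaussian integral in each coordinate gives
\[
\int\Big(\frac{d\mathbb Q}{d\mathbb Q_0}\Big)^2d\mathbb Q_0=\prod_l(1-s_l^2)^{-1/2}\le(1-R^{-2})^{-k(7L)^d/2}\le2^k.
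\]
Under $\mathbb Q_0$, all the $z_i$ are bad with probability at most $p_N^k$. The Cauchy--Schwarz inequality yields the claim.
\end{proof}

Lemma \ref{decGFF} and \eqref{pN} give (B). We apply Proposition \ref{main} and let $b\uparrow\overline h$ to obtain \eqref{capbd}. Lemma \ref{reduce} completes the proof of Theorem \ref{thmGFF}.
\end{proof}

\end{document}
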